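# On Acyclic Edge-Colourings and Perfect 1-Factorisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *acyclic edge-colourings*, that is, proper edge-colourings without two-coloured cycles. Alon and Zaks [Algorithmica, 2002] proved that it is NP-complete to decide whether a graph has such a colouring with three colours. For a fixed number $k\ge4$ of colours, hardness has been available only for a multigraph variant that disregards the cycles formed by parallel edges.

We settle the problem for simple graphs. It is NP-complete for every $k\ge3$, even for bipartite graphs of maximum degree $k$ and arbitrarily large girth, and even if an acyclic colouring with $k+1$ colours is supplied. This follows from a result on Kotzig's *perfect 1-factorisations*, in which every two matchings form a Hamilton cycle: for every $k\ge3$, it is NP-complete to decide whether a bipartite $k$-regular graph has one.

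## 1 Introduction

In a proper edge-colouring of a graph, every two colour classes together form disjoint paths and cycles. The colouring is *acyclic* if only paths occur. The least number of colours in an acyclic edge-colouring of $G$ is the *acyclic chromatic index* $a'(G)$. It is at least the maximum degree $\Delta$, and it is conjectured to be at most $\Delta+2$ [1, 7].

If a $k$-regular graph is coloured with $k$ colours, then two-coloured cycles are unavoidable. The most one can ask is that each pair of colours forms a single cycle. Such a colouring is a *perfect 1-factorisation*, a notion that goes back to Kotzig [11].

For ordinary edge-colourings, the complexity is known for every number of colours. Holyer [10] proved NP-completeness for three colours, and Leven and Galil [13] did so for every $k\ge3$. For acyclic edge-colourings, Alon and Zaks [2] proved the analogue of Holyer's theorem. To our knowledge, the problem on simple graphs has since remained open for every $k\ge4$.

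**Our contributions.** We prove that deciding $a'(G)\le k$ is NP-complete for every fixed $k\ge3$. Since $k\le2$ is trivial, this determines the complexity for every number of colours. The hard instances are bipartite, have arbitrarily large girth, and satisfy $a'(G)\in\{\Delta,\Delta+1\}$. In contrast, the ordinary chromatic index of a bipartite graph always equals $\Delta$.

The main step is to show that recognising $k$-regular graphs with a perfect 1-factorisation is NP-complete for every $k\ge3$. We know of no earlier hardness result for this problem, even for cubic graphs.

The obstacle for large $k$ is that a gadget consisting of vertices of degree $k$ cannot have a small boundary. If two colours are absent from its boundary, then they form a cycle inside it. We therefore work with a *router*, which has $k-1$ inputs and $k-1$ outputs. A parity argument determines how two-coloured paths cross the router, while a pair of twin vertices lets it permute the colours. Routers turn the colouring problem into a problem about directed paths.

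**Related work.** The closest result is due to Bok, Jedličková, Martin, Ochem, Paulusma, and Smith [5]. Extending the construction of Alon and Zaks, they showed that acyclic *vertex* colouring with $k\ge3$ colours is NP-complete on line graphs of *multigraphs*. Their gadget contains bundles of $k-2$ parallel edges. Two parallel edges form a two-coloured cycle of the multigraph, but not of its line graph. Their reduction thus does not apply to simple graphs when $k\ge4$. Our result strengthens theirs to line graphs of simple bipartite graphs.

On the positive side, Alon and Zaks [2] gave polynomial-time algorithms that use at most $\Delta+2$ colours when the girth is large in terms of $\Delta$. Our result shows that no such girth condition makes the exact problem tractable, unless P = NP.

For perfect 1-factorisations we refer to the survey of Rosa [14]. Kotzig's conjecture that every complete graph of even order has one was recently proved asymptotically by Cheng and Sgueglia [6]. We use four classical tools from this area:

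- Kotzig's factorisation of $K_{p+1}$ for primes $p$ [11];
- the passage from factorisations of $K_{n+1}$ to those of $K_{n,n}$ [12, 14];
- the parity obstruction for bipartite graphs [11, 12];
- the substitution of one factorised graph for a vertex of another (see [14, 15]).

We prove each in the form that we need.

**Organization.** Section 2 fixes notation and states the problems. Section 3 treats perfect 1-factorisations. Section 4 raises the girth and derives the result on acyclic edge-colourings.

## 2 Basic Definitions and Observations

We write $[k]=\{1,\dots,k\}$. Undirected graphs are finite and simple. The *girth* of a graph is the length of a shortest cycle.

A *$k$-edge-colouring* of $G$ maps $E(G)$ to $[k]$ so that edges with a common end receive different colours. For colours $a\ne b$, let $G_{ab}$ be the spanning subgraph formed by the edges of colours $a$ and $b$. Its paths and cycles are called *$(a,b)$-paths* and *$(a,b)$-cycles*.

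**Acyclic and perfect colourings.** A colouring is *acyclic* if no $G_{ab}$ contains a cycle. A $k$-edge-colouring of a $k$-regular graph is *perfect* if every $G_{ab}$ is a Hamilton cycle. Perfect colourings are thus perfect 1-factorisations with numbered matchings.

**Example 1.** Label each side of $K_{3,3}$ by $\mathbb Z_3$, and give colour $j-i$ to the edge between left vertex $i$ and right vertex $j$. Every two colours form a 6-cycle, so the colouring is perfect. Deleting a vertex leaves an acyclic 3-edge-colouring of $K_{2,3}$.

The connection in this example is general. For complete graphs it was observed by Alon, Sudakov, and Zaks [1].

**Lemma 1.** *Let $G$ be a $k$-regular graph of even order, where $k\ge2$, and let $v\in V(G)$. Every perfect colouring of $G$ is acyclic on $G-v$. Conversely, every acyclic $k$-edge-colouring of $G-v$ extends to a perfect colouring of $G$.*

*Proof.* The first statement holds because every Hamilton cycle contains $v$.

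For the second, let $|V(G)|=2n$. The graph $G-v$ has $2n-1$ vertices and $k(n-1)$ edges. Hence every colour class has exactly $n-1$ edges and misses exactly one vertex. Each of the $k$ neighbours of $v$ misses exactly one colour, and the other vertices miss none. The colours missing at the neighbours of $v$ are therefore distinct, and we assign them to the edges at $v$. Now each $G_{ab}$ is 2-regular and all its cycles contain $v$, so it is a Hamilton cycle. ∎

**Central problem definitions.** In both problems, $k$ is a constant.

> **Acyclic $k$-Edge-Colouring ($k$-AEC)**
> **Input:** A graph $G$.
> **Question:** Does $G$ have an acyclic $k$-edge-colouring?

> **$k$-Regular Perfect 1-Factorisation ($k$-P1F)**
> **Input:** A $k$-regular graph $G$.
> **Question:** Does $G$ have a perfect colouring?

Both problems are in NP, and both are trivial for $k=1$. For $k=2$, their yes-instances are the disjoint unions of paths and the even cycles, respectively. From now on, we fix $k\ge3$.

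## 3 Deciding Perfect 1-Factorisability is NP-complete

We reduce from an auxiliary problem on directed graphs. A *$k$-network* is a directed multigraph without loops that has

- a source $s$ of in-degree $0$ and out-degree $k$,
- a sink $t$ of in-degree $k$ and out-degree $0$, with no arc from $s$ to $t$, and
- *inner nodes*, each of in-degree and out-degree $k-1$.

A *routing* colours the arcs with $[k]$ so that each colour class is the arc set of a directed $s$–$t$ path. A path does not repeat nodes.

> **$k$-Routing**
> **Input:** A $k$-network $D$.
> **Question:** Does $D$ have a routing?

**Lemma 2.** *$k$-Routing is NP-complete.*

*Proof.* A routing can be checked in polynomial time. For hardness, we reduce from vertex $k$-colouring [8]. Let $H$ be a graph with at least one vertex.

We describe $k$ sequences of nodes, called *wires* $1,\dots,k$, each starting at $s$ and ending at $t$. The network $D$ has a separate arc for every step of every wire. There is one *stage* for each vertex and each edge of $H$, and all wires pass through the stages in the same fixed order. A stage consists of a shuffler followed by detours.

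*The shufflers.* Each shuffler consists of $k$ consecutive blocks of three new nodes. For $j\in\{1,2,3\}$, the $j$-th node of a block is visited by all wires except wire $j$. The wires visit these nodes in the given order.

*The detours.* For each edge $e$ of $H$, create nodes $P_e,Q_e,R_e$. Call one end of $e$ *first* and the other *second*.

- In the stage of an edge $e$, each wire $j\le k-3$ makes the visit $(P_e,Q_e,R_e)$ after the shuffler.
- In the stage of a vertex $v$, wire $1$ makes one visit for each edge $e$ at $v$ after the shuffler, in arbitrary order. This visit is $(Q_e,R_e,P_e)$ if $v$ is the first end of $e$, and $(R_e,P_e,Q_e)$ otherwise.

The remaining wires make no detour. Every inner node is visited exactly $k-1$ times, so $D$ is a $k$-network. Its size is linear in the size of $H$.

The *entry* and *exit* of a visit are the arcs immediately before and after it on its wire. If $e$ has first end $u$ and second end $v$, then its three nodes have the following arcs.

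| Node | Incoming arcs | Outgoing arcs |
|---|---|---|
| $P_e$ | $2$ from $R_e$; $k-3$ entries from the stage of $e$ | $k-2$ to $Q_e$; the exit of $u$ |
| $Q_e$ | $k-2$ from $P_e$; the entry of $u$ | $k-2$ to $R_e$; the exit of $v$ |
| $R_e$ | $k-2$ from $Q_e$; the entry of $v$ | $2$ to $P_e$; $k-3$ exits from the stage of $e$ |

**Claim 1.** *In every routing, the entry and exit of $u$ at $e$ have a common colour $\alpha$, the entry and exit of $v$ at $e$ have a common colour $\beta$, and $\alpha\ne\beta$.*

*Proof.* We omit the index $e$. The two arcs from $R$ to $P$ lie on different paths. Neither path can use both an arc from $Q$ to $R$ and an arc from $P$ to $Q$, as it would then contain a cycle. Hence each of them uses the entry of $v$ or the exit of $u$.

The two paths are arc-disjoint. We can therefore name their colours $\alpha$ and $\beta$ so that the exit of $u$ has colour $\alpha$ and the entry of $v$ has colour $\beta$.

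Path $\alpha$ must enter $R$ from $Q$. It leaves $P$ by the exit of $u$, so it does not enter $Q$ from $P$. Thus it uses the entry of $u$.

Path $\beta$ must leave $P$ towards $Q$. It enters $R$ by the entry of $v$, so it does not leave $Q$ towards $R$. Thus it uses the exit of $v$. ⋄

We show that $D$ has a routing if and only if $H$ is $k$-colourable.

For the "only if" direction, fix a routing. In the stage of a vertex $v$, the exit of each visit other than the last is the entry of the next. By Claim 1, all entries and exits of $v$ have one colour, and these colours differ for adjacent vertices. Colouring isolated vertices arbitrarily gives a proper colouring of $H$.

For the "if" direction, let $\chi$ be a proper $k$-colouring of $H$. For each stage, choose a bijection from the wires to the colours such that

- in the stage of a vertex $v$, wire $1$ gets colour $\chi(v)$, and
- in the stage of an edge $uv$, the wires $j\le k-3$ avoid $\chi(u)$ and $\chi(v)$.

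Send the $k$ colours from $s$ along distinct wires. At a shuffler node, two colours may exchange wires if both wires visit that node. Any two wires share a node in each block, so each block can perform any transposition or the identity. A shuffler can therefore perform any permutation. We use it to establish the bijection chosen for its stage.

Each colour class is now an $s$–$t$ walk. It visits each shuffler node at most once. By the choice of the bijections, the $k-1$ visits to $P_e,Q_e,R_e$ also have distinct colours. Hence each walk is a path. ∎

Next we simulate an inner node by an undirected gadget. A *box* is a bipartite graph, with a left and a right side, together with $2(k-1)$ half-edges. Of these, $k-1$ *inputs* are attached to distinct right vertices, and $k-1$ *outputs* are attached to distinct left vertices. Every vertex has degree $k$ when half-edges are counted. A colouring of a box is a $k$-edge-colouring that includes the half-edges.

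We call such a colouring *straight* if it satisfies two conditions.

- **(S1)** The inputs have distinct colours, and the outputs have the same set of colours as the inputs.
- **(S2)** For every input colour $a$ and every colour $b\ne a$, the maximal $(a,b)$-path starting with the input of colour $a$ ends with the output of colour $a$.

Let $B$ be a bipartite $k$-regular graph, and let $xy$ be an edge with $x$ on the left. We obtain a box $B_{x,y}$ by deleting $x$ and $y$. The other edges at $x$ become its inputs, and the other edges at $y$ become its outputs. Every perfect colouring of $B$ restricts to an acyclic colouring of this box.

**Lemma 3.** *If each side of $B$ has an odd number $N$ of vertices, then every acyclic colouring of the box $B_{x,y}$ is straight.*

*Proof.* Each side of the box has $N-1>0$ vertices, and every vertex sees each colour once. Hence each colour $a$ occurs equally often on inputs and outputs, say $m_a$ times.

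If $m_a=m_b=0$ for two colours $a\ne b$, then these colours form a 2-regular subgraph of the box, contradicting acyclicity. Since $\sum_a m_a=k-1$, exactly one colour $c$ has $m_c=0$, and all others have $m_a=1$. This proves (S1).

Giving $xy$ colour $c$ yields a $k$-edge-colouring of $B$ in which every two-coloured cycle contains $x$ or $y$. For $a\ne c$, these two vertices lie on the same $(a,c)$-cycle. So $B_{ac}$ is a Hamilton cycle.

Now let $a,b,c$ be distinct. Then $B_{ab}$ has at most two cycles. View each colour class $i$ as a bijection $\mu_i$ from the left side of $B$ to the right side. The cycles of $B_{ab}$ correspond to those of the permutation
$$\mu_a^{-1}\mu_b=(\mu_a^{-1}\mu_c)(\mu_c^{-1}\mu_b).$$
This is a product of two $N$-cycles, so it is even. A permutation of $N$ points with exactly two cycles has sign $(-1)^{N-2}=-1$. Thus $B_{ab}$ is also a Hamilton cycle.

Finally, let $a\ne c$ and $b\ne a$. Follow $B_{ab}$ from $x$, starting with colour $a$, until $y$ is reached. This path has odd length because $B$ is bipartite. Its last edge therefore has colour $a$, which proves (S2). ∎

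Lemma 3 controls the paths through a box. We also need a choice of which input is connected to which output, and we obtain it from an automorphism.

**Lemma 4.** *There is a bipartite $k$-regular graph $B$ with sides of odd size that has a perfect colouring, an edge $xy$ with $x$ on the left, and an automorphism $\varphi$ such that*

1. *$\varphi$ fixes $y$ and all neighbours of $y$, including $x$, and*
2. *$\varphi$ exchanges two neighbours of $x$ and fixes the others.*

*Proof.* Let $m$ be the odd number in $\{k-1,k\}$, so $m\ge3$. Bang's theorem [4] states that for every integer $m>1$ other than $6$, some prime divides $2^m-1$ but no $2^j-1$ with $1\le j<m$. Let $p$ be such a prime. Then $2$ has multiplicative order $m$ modulo $p$, so $m$ divides $p-1$. As $m$ and $p$ are odd, $p\ge2m+1$.

Put $T=\{1,2,4,\dots,2^{m-1}\}\subseteq\mathbb Z_p$, and note that $2T=T$. Let $S=T$ if $k$ is odd, and $S=T\cup\{0\}$ otherwise. Then $|S|=k$, and we use $S$ as the set of colours.

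*A graph with twins.* For $a\in S$, consider the following perfect matching on $\mathbb Z_p\cup\{\infty\}$, taken from Kotzig's factorisation:
$$F_a=\bigl\{\{\infty,a\}\bigr\}\cup\bigl\{\{v,2a-v\}: v\in\mathbb Z_p\setminus\{a\}\bigr\}.$$
These matchings are pairwise disjoint. Let $K$ be their union.

For $a\ne b$, the reflections $v\mapsto2a-v$ and $v\mapsto2b-v$ compose to a nonzero translation. Since $p$ is prime, all of $\mathbb Z_p$ lies in one component of $F_a\cup F_b$, and so does $\infty$. Hence the colouring of $K$ is perfect.

Apart from a possible edge between $0$ and $\infty$, the neighbourhood of $\infty$ is $T$ and the neighbourhood of $0$ is $2T=T$. Thus the transposition $\tau$ of $0$ and $\infty$ is an automorphism of $K$.

Let $W=\mathbb Z_p\setminus(T\cup\{0\})$, so $|W|\ge m\ge3$. The graph $K$ is connected, and neither $0$ nor $\infty$ has a neighbour in $W$. Hence there is an edge $uw$ with $u\in T$ and $w\in W$. Choose $z\in W\setminus\{w\}$.

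*Making it bipartite.* The graph $B$ has a left vertex $v^L$ and a right vertex $v^R$ for each $v\in V(K)\setminus\{z\}$. Each edge $vv'$ of $K-z$ gives two edges, $v^Lv'^R$ and $v'^Lv^R$. Each edge $vz$ gives the single edge $v^Lv^R$. All these edges inherit their colours. Then $B$ is simple, $k$-regular, and properly coloured, and each side has $p$ vertices.

Consider a two-coloured Hamilton cycle $z,v_1,\dots,v_p,z$ of $K$. The path $v_1,\dots,v_p$ gives two disjoint paths that together cover $B$. The edges $v_1^Lv_1^R$ and $v_p^Lv_p^R$ join them into one cycle. So the colouring of $B$ is perfect.

Since $\tau$ fixes $z$, applying it on both sides gives an automorphism $\varphi$ of $B$. Set $x=u^L$ and $y=w^R$. Neither $y$ nor any of its neighbours is a copy of $0$ or $\infty$, which gives (1). The neighbours of $x$ include $0^R$ and $\infty^R$, which gives (2). ∎

**Example 2.** For $k=3$ we have $p=7$ and $T=\{1,2,4\}$. The matchings are
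$$F_1=\{\infty1,\,02,\,36,\,45\},\qquad F_2=\{\infty2,\,04,\,13,\,56\},\qquad F_4=\{\infty4,\,01,\,26,\,35\}.$$
Both $0$ and $\infty$ have neighbourhood $T$. We may take $u=1$, $w=3$, and $z=5$.

We can now build the router.

**Lemma 5.** *There is a box, called a* router, *such that*

1. *all its acyclic colourings are straight, and*
2. *every colouring of its half-edges that satisfies (S1) extends to an acyclic colouring.*

*Proof.* For a box with numbered inputs and outputs, say that it *realises* a permutation $\pi$ of $[k-1]$ if some acyclic colouring gives input $i$ and output $\pi(i)$ the same colour for all $i$. Since colours may be renamed, it suffices to find a box that satisfies (1) and realises every permutation.

Take $B,x,y,\varphi$ from Lemma 4, and let $f$ be a perfect colouring of $B$. By Lemma 3, the box $B_{x,y}$ satisfies (1). Number its half-edges so that $f$ realises the identity. The perfect colouring $f\circ\varphi$ agrees with $f$ on all half-edges, except that the colours of two inputs are exchanged. It therefore realises a transposition. By renumbering inputs and outputs simultaneously, we obtain for *each* transposition a box that satisfies (1) and realises both that transposition and the identity.

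Let $X$ and $X'$ be boxes satisfying (1). Compose them by joining output $i$ of $X$ and input $i$ of $X'$ into an edge, for every $i$. The result is a box. Each of its acyclic colourings is straight on $X$ and on $X'$, and concatenating the paths from (S2) shows that it is straight. So the composition satisfies (1).

Suppose that $X$ realises $\pi$ and $X'$ realises $\pi'$. Rename the colours on $X'$ so that the two colourings agree on the joining edges. Any two-coloured cycle in their union must use a joining edge. However, by (S2) for $X'$, a maximal two-coloured path entering $X'$ along such an edge ends at an output of $X'$. So the union is acyclic, and the composition realises $\pi'\pi$.

List all transpositions of $[k-1]$, repeat this list $k$ times, and compose the corresponding boxes. Every permutation is the product of a subsequence of this sequence. The resulting box is therefore a router. ∎

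The router depends only on $k$, so it has constant size in the following reduction.

**Theorem 1.** *For every $k\ge3$, $k$-P1F is NP-complete, even for bipartite graphs.*

*Proof.* We reduce from $k$-Routing. Let $D$ be a $k$-network. Replace every inner node by a copy of the router, identifying its incoming arcs with the inputs and its outgoing arcs with the outputs. Keep $s$ and $t$ as vertices and forget the directions. Call the result $G$. We continue to call the edges that come from $D$ *arcs*.

The graph $G$ is $k$-regular. It is bipartite, with $s$ on the left and $t$ on the right. It is simple because $D$ has no loops, every arc meets a router, and each router vertex meets at most one arc. We show that $G$ has a perfect colouring if and only if $D$ has a routing.

For the "only if" direction, take a perfect colouring of $G$. It is acyclic on every router, and hence straight there. Fix a colour $a$. One arc of colour $a$ leaves $s$, and one enters $t$. By (S1), each inner node has either no arc of colour $a$, or exactly one incoming and one outgoing arc of that colour. These arcs thus form an $s$–$t$ path and possibly some directed cycles disjoint from it.

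Suppose that there is such a directed cycle, and choose $b\ne a$. In each router on the cycle, (S2) joins the two arcs of colour $a$ by an $(a,b)$-path. Together with the arcs, these paths form an $(a,b)$-cycle that avoids $s$, a contradiction. So the colours of the arcs form a routing.

For the "if" direction, take a routing. A path visits each node at most once, so (S1) holds at every router. By Lemma 5(2), the routing extends to a $k$-edge-colouring of $G$ that is acyclic, and hence straight, on every router.

Fix $a\ne b$, and let $Z$ be the cycle of the 2-regular graph $G_{ab}$ that contains $s$. Follow $Z$ from $s$, starting with colour $a$. By (S2), it traverses all arcs of the path of colour $a$. In the other direction it traverses all arcs of the path of colour $b$. Any other $(a,b)$-cycle would therefore contain no arc and lie inside one router, which is impossible. Thus $G_{ab}=Z$ is a Hamilton cycle. ∎

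## 4 Acyclic Edge-Colourings and Large Girth

Theorem 1 and Lemma 1 already show that $k$-AEC is NP-complete: it suffices to delete one vertex. To remove short cycles as well, we substitute a fixed graph of large girth for every vertex. We construct that graph by standard voltage lifts [9].

**Lemma 6.** *For every $g$, there is a bipartite $k$-regular graph of girth at least $g$ that has a perfect colouring.*

*Proof.* Lemma 4 provides a bipartite $k$-regular graph with a perfect colouring. It suffices to turn any such graph $J$ into another one of larger girth.

Number the edges of $J$ as $e_1,\dots,e_M$, and choose a prime $q>2^{M+1}$. Define $J'$ on $V(J)\times\mathbb Z_q$ as follows. If $e_i=uv$ with $u$ on the left, then join $(u,j)$ to $(v,j+2^i)$ for every $j$, using the colour of $e_i$. The graph $J'$ is bipartite, $k$-regular, and properly coloured.

The *voltage* of a walk in $J$ is the resulting change in the second coordinate. For a cycle, it is a signed sum of distinct powers of two. This is a nonzero integer of absolute value below $q$, so it is nonzero modulo $q$. As $q$ is prime, each two-coloured Hamilton cycle of $J$ lifts to a single cycle. Hence the colouring of $J'$ is perfect.

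A cycle of $J'$ projects to a closed walk in $J$ that has voltage zero and never immediately reverses an edge. This walk contains a cycle, but it is not itself a cycle because its voltage is zero. Its length therefore exceeds the girth of $J$. ∎

**Theorem 2.** *For all fixed $k\ge3$ and $g\ge3$, the following hold.*

1. *$k$-P1F is NP-complete for bipartite graphs of girth at least $g$.*
2. *$k$-AEC is NP-complete for bipartite graphs of maximum degree $k$ and girth at least $g$, even if an acyclic $(k+1)$-edge-colouring is part of the input.*

*Proof.* By Lemma 6, fix a bipartite $k$-regular graph $J$ of girth at least $\max\{g,4k^2\}$, a perfect colouring of $J$, and a vertex $z$ of $J$.

Let $G$ be a bipartite instance of $k$-P1F. Replace each vertex $v$ by a copy $J_v$ of $J-z$, attaching the $k$ edges at $v$ bijectively to the $k$ former neighbours of $z$. Call the resulting $k$-regular graph $G^*$. It is bipartite because all neighbours of $z$ lie on one side of $J$.

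A cycle inside one copy has length at least $g$. Any other cycle contains a path in some $J_v$ between two distinct neighbours of $z$, together with at least two further edges. Since this path closes to a cycle through $z$ in $J$, it has length at least $g-2$. Hence $G^*$ has girth at least $g$.

**Claim 2.** *$G^*$ has a perfect colouring if and only if $G$ has one.*

*Proof.* A perfect colouring of $G^*$ is acyclic on each $J_v$. By Lemma 1, the colours missing within $J_v$ at its $k$ attachment vertices are distinct. So the edges between the copies give a $k$-edge-colouring of $G$. Identifying each copy to a single vertex shows that $G_{ab}$ is connected, so this colouring is perfect.

Conversely, any $k$-edge-colouring of $G$ extends to $G^*$: on each $J_v$, use the fixed colouring of $J$ with suitably renamed colours. The passage of an $(a,b)$-cycle through $v$ is then replaced by a Hamilton path of $J_v$. In particular, a perfect colouring extends to a perfect colouring. ⋄

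Together with Theorem 1, this proves (1).

**Claim 3.** *An acyclic $(k+1)$-edge-colouring of $G^*$ can be computed in polynomial time.*

*Proof.* We first choose an induced matching $I$ in $J$ that has one edge of each colour and avoids $z$ and its neighbours. This can be done greedily. At any step, at most $(k+1)+2k(k-1)<2k^2$ vertices are forbidden. Each colour class is a matching with $|V(J)|/2\ge2k^2$ edges, so one of its edges is available.

Since $G$ is bipartite and $k$-regular, we can find a $k$-edge-colouring of it by repeatedly removing perfect matchings. Extend this colouring to $G^*$ as in Claim 2. An $(a,b)$-cycle that meets $J_v$ contains all edges of $J_v$ with these two colours, so it contains an edge of the copy of $I$.

Now give colour $k+1$ to all copies of the edges of $I$. This destroys all existing two-coloured cycles. The recoloured edges form an induced matching in $G^*$, so the colouring is proper and no two-coloured cycle uses the new colour. ⋄

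For (2), delete any vertex $w$ of $G^*$. The graph $G^*-w$ is bipartite, has maximum degree $k$ and girth at least $g$, and inherits the colouring from Claim 3. Since $G^*$ is regular and bipartite, it has even order. By Lemma 1 and Claim 2, $G^*-w$ has an acyclic $k$-edge-colouring if and only if $G$ has a perfect colouring. ∎

The acyclic edge-colourings of a simple graph are exactly the acyclic vertex colourings of its line graph. We thus obtain the following strengthening of the result of Bok et al. [5].

**Corollary 1.** *For every $k\ge3$, acyclic vertex $k$-colouring is NP-complete on line graphs of simple bipartite graphs.*

## 5 Conclusion

Both $k$-AEC and $k$-P1F are polynomial-time solvable for $k\le2$ and NP-complete for all $k\ge3$.

Our reduction relies on vertices at which all colours appear. It therefore does not determine the complexity of deciding whether $a'(G)\le\Delta+1$. For cubic graphs this question is easy, since $K_4$ and $K_{3,3}$ are the only connected no-instances [3]. We leave larger degrees open. It would also be interesting to classify both problems on planar graphs.
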